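\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uv}{\mathrm{uv}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Nearest-Neighbor Spin Chains with Central Charge\\ Quadratic in the Local Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider translation invariant quantum spin chains with nearest-neighbor interactions and $d$ states per site. Latorre and Sierra conjectured that, if such a chain is described at low energy by a unitary conformal field theory, then its central charge is at most $d-1$. We prove that the conjecture is false. For every $n\geq 2$ we construct a chain with $d\leq 384\sqrt{n}+1792$ whose rescaled finite-size spectrum converges to that of the $\mathrm{Spin}(2n)_1$ theory, which has central charge $n$. The proof combines a nearest-neighbor mechanism that generates prescribed couplings up to distances of order $d^{4}$ with a rigorous renormalization group analysis, in which these couplings are used to cancel all relevant and marginal perturbations of $n$ Dirac fermions.
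\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Critical chains and the central charge.} The low-lying levels of many critical spin chains are organized by a conformal field theory (CFT). On a ring of $L$ sites one expects
\begin{equation}\label{eq:fss}
E_{i}(L)-e_{0}L\simeq \frac{2\pi v}{L}\Big(\Delta_{i}-\frac{c}{12}\Big)\;,
\end{equation}
where $v$ is a velocity, $\Delta_{i}$ are the scaling dimensions and $c$ is the central charge \cite{BCN,Af}. The number $c$ counts the gapless degrees of freedom, and it is natural to ask how large it can be for a given amount of microscopic resources.

Latorre and Sierra \cite{LS} proposed an answer, the \emph{$c$--$d$ conjecture}. Consider a periodic chain with $d$ states per site, whose Hamiltonian is the sum of the translates of a Hermitian two-site matrix. The conjecture states that, if the low energy spectrum is described by one or more unitary CFTs, then their total central charge satisfies
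\begin{equation}\label{eq:cd}
c\leq d-1\;.
\end{equation}
The bound holds for the many models examined in \cite{LS}, and the $SU(d)$ permutation chain \cite{Su} saturates it. The known ways around it leave the stated setting. Longer range interactions can be made nearest-neighbor by grouping sites, but this increases $d$ exponentially. Motzkin-type chains are far more entangled than any CFT \cite{MS}, but they are not conformal. The continuation of the $SU(N)$ antiferromagnet to $1<N<2$ exceeds the bound \cite{PC}, but it is not unitary. Concerning inequalities in the opposite direction, lower bounds on $c$ follow from anomalies; see \cite{KB} for recent results.

\medskip

\noindent{\bf Results of this paper.} We disprove (\ref{eq:cd}) in its original setting, and we show that it fails by an unbounded factor: the central charge can grow like $d^{2}$. We establish conformal behavior in the form (\ref{eq:fss}), for every level and with the correct multiplicities. The limiting theory is a single rational CFT, with one velocity and a unique vacuum.

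The construction is not optimized, and our examples need large $d$; one of them has $d=2^{17}$ and $c=2^{18}$. The couplings are obtained from a fixed point theorem and are not given in closed form.

\medskip

\noindent{\bf Hamiltonian simulation and rigorous renormalization.} Two circles of ideas enter the proof. The first is the simulation of complicated interactions by simple ones, through virtual excitations of auxiliary degrees of freedom. This is the method of perturbative gadgets \cite{KKR,BDLT}, usually analyzed by a Schrieffer--Wolff transformation \cite{BDL}. Translation invariant chains defined by rewriting rules appear in \cite{GI}, and universal ones in \cite{KPBC}. These results do not determine the infrared limit of a fixed Hamiltonian. They either allow an error which is small but extensive, or use couplings that depend on the system being simulated and on its size. An extensive error, however small, can open a gap.

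The second is the constructive renormalization group (RG) for fermions \cite{GK,BG,GeM}. It was used in \cite{GiM} to compute the central charge of non-solvable Ising models, and in \cite{BM,MP} to construct Luttinger liquids. In particular, \cite{MP} treats an arbitrary number of channels, under a non-resonance condition on the Fermi momenta which leaves only density-density couplings among the marginal quartic terms. We use the same condition. In \cite{BM,MP} the marginal couplings stay small because their beta function vanishes asymptotically. Here they are tuned to zero, so that no such cancellation is needed. We formulate the RG in a Banach space of kernels, in the spirit of \cite{SW,GMR}, and we construct its stable manifold by the method explained in \cite{Br}.

\medskip

\noindent{\bf Outline of the proof.} A single species of fermions with hopping range of order $n$ can have $2n$ Fermi points, and thus central charge $n$. Around this free theory there are $O(n^{2})$ relevant and marginal couplings. All of them can be adjusted by hoppings and density-density interactions of range $2n^{2}$. A two-site matrix has $d^{4}$ entries, so there is room for these parameters already when $d$ is of order $\sqrt{n}$. To use this room we let the fermions exchange a gapped composite object, made of four tokens. Each token records its displacement modulo an integer of order $\sqrt{n}$. Together they determine the distance traveled, which selects an entry of the two-site matrix. Integrating out the gapped modes gives the desired long-range model up to a small error, which depends continuously on the parameters. The RG and Brouwer's theorem then provide parameters for which the error is compensated exactly.

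\medskip

\noindent{\bf Structure of the paper.} Section \ref{sec:model} defines the chains, and Section \ref{sec:main} states Theorem \ref{thm:main}. Section \ref{sec:func} collects the bounds on fermionic integrals. Section \ref{sec:RG} contains the RG analysis of the long-range reference model, and Section \ref{sec:conn} relates that model to the nearest-neighbor chain. The proof is concluded in Section \ref{sec:proof}.

\section{The model}\label{sec:model}

\subsection{Spin chains and fermionic chains}

Given a Hermitian matrix $\mathfrak{h}$ on $\mathbb{C}^{d}\otimes\mathbb{C}^{d}$, we consider
\begin{equation}\label{eq:HL}
H_{L}=\sum_{x\in\mathbb{Z}/L\mathbb{Z}}\mathfrak{h}_{x,x+1}\qquad\text{on }(\mathbb{C}^{d})^{\otimes L}\;.
\end{equation}
We shall obtain $\mathfrak{h}$ from a fermionic chain with $\log_{2}d$ modes per site. Let $\cH$ be the sum of the translates of an even self-adjoint operator supported on two adjacent sites. The Jordan--Wigner transformation maps this operator to a matrix $\mathfrak{h}$ independent of $L$, and
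\begin{equation}\label{eq:JW}
\Tr e^{-\beta H_{L}}=\Tr_{1/2}\frac{1+(-1)^{F}}{2}e^{-\beta\cH}+\Tr_{0}\frac{1-(-1)^{F}}{2}e^{-\beta\cH}\;.
\end{equation}
Here $F$ is the fermion number, and $\Tr_{\sigma}$ is the trace on the ring with momenta in $\frac{2\pi}{L}(\mathbb{Z}+\sigma)$.

\subsection{The reference Hamiltonian}

Fix $n\geq2$, and set
\begin{equation}
Q=2^{2n+2}\;,\qquad R=2n^{2}\;,\qquad k_{\omega}=2\pi\,2^{\omega}/Q\;,\quad\omega=1,\ldots,2n\;.
\end{equation}
The length $L$ will always be a multiple of $Q$. By the uniqueness of binary expansions,
\begin{equation}\label{eq:nonres}
k_{\omega_{1}}+k_{\omega_{3}}=k_{\omega_{2}}+k_{\omega_{4}}\pmod{2\pi}\quad\Longleftrightarrow\quad\{\omega_{1},\omega_{3}\}=\{\omega_{2},\omega_{4}\}\;.
\end{equation}
Moreover, the $n(2n-1)$ numbers $\cos(k_{\omega}-k_{\omega'})$, $\omega<\omega'$, are distinct and different from $1$.

Let $s(k)=\prod_{\omega}\sin\frac{k-k_{\omega}}{2}$, and let $l_{\omega}$ be the Lagrange interpolation polynomials for the nodes $e^{ik_{\omega}}$. Define
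\begin{equation}
e(k)=s(k)\sum_{\omega}\frac{|l_{\omega}(e^{ik})|^{2}}{|s'(k_{\omega})|}\;.
\end{equation}
Since $\sum_{\omega}l_{\omega}=1$, the sum is strictly positive. Hence $e$ is a real trigonometric polynomial of degree at most $3n\leq R$, its zeros are exactly the $k_{\omega}$, and $v_{\omega}:=e'(k_{\omega})=\pm1$.

Let $f_{x}$ be fermionic annihilation operators and $\rho_{x}=f_{x}^{*}f_{x}$. We denote by $\mathfrak{P}$ the finite-dimensional real vector space of the interactions
\begin{equation}\label{eq:P}
\sum_{x}\Big[\tau_{0}\rho_{x}+\sum_{r=1}^{R}\big(\tau_{r}f^{*}_{x+r}f_{x}+\overline{\tau_{r}}f_{x}^{*}f_{x+r}+w_{r}\rho_{x}\rho_{x+r}\big)\Big]\;,\qquad\tau_{0},w_{r}\in\mathbb{R}\;,\quad\tau_{r}\in\mathbb{C}\;,
\end{equation}
and by $\mathfrak{B}$ its closed unit ball for the Euclidean norm of the coefficients. The reference Hamiltonian $\cH_{0}\in\mathfrak{P}$ is the free Hamiltonian with dispersion relation $e(k)$.

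\subsection{The nearest-neighbor Hamiltonian}\label{sec:nn}

Let $b=\lceil\sqrt{n}/3\rceil$. The integers
\begin{equation}
(P_{1},P_{2},P_{3},P_{4})=(6b-1,\,6b+1,\,6b+2,\,6b+3)
\end{equation}
are pairwise coprime, and their product satisfies $P\geq(5b)^{4}\geq7n^{2}\geq2R+3$. Let $m_{0}$ be the least integer with $2^{m_{0}-1}>72b+40$. Each site carries the modes $f_{x},a_{x,0},\ldots,a_{x,m_{0}}$, so that
\begin{equation}\label{eq:dim}
d=2^{m_{0}+2}\leq16(72b+40)\leq384\sqrt{n}+1792\;.
\end{equation}
The modes $f$ and $a_{0}$ have charge one and the others are neutral. We write $\mathcal{Q}$ for the total charge, $N'$ for the number of neutral fermions, and $N_{a}$ for the number of $a$-fermions.

A \emph{symbol} is a nonempty set $S\subset\{0,\ldots,m_{0}\}$ such that $|S\setminus\{0\}|$ is even; it is charged if $0\in S$. We set $X_{x}(S)^{*}=\prod_{i\in S}a^{*}_{x,i}$, in increasing order, and $X_{x}(\emptyset)=1$. We use two disjoint \emph{families} of symbols. Each family consists of distinct symbols
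\begin{equation}
Z\;,\quad Z'\;,\quad Y^{s}\ (s\in\mathbb{Z}/P_{1})\;,\quad Y'^{s}\ (s\in\mathbb{Z}/P_{4})\;,\quad T_{i}^{s}\ (i=1,\ldots,4,\ s\in\mathbb{Z}/P_{i})\;.
\end{equation}
The symbols $Z$ and $T_{1}^{s}$ of the first family are charged, and all the others are neutral. A family has at most $36b+20$ elements, so there are enough symbols. We call the $T_{i}^{s}$ \emph{tokens}.

Let $\Pi_{x}$ be the projection onto the states with no $a$-fermion at $x$. To a \emph{rule} $(S_{1},S_{2})\to(S_{3},S_{4})$ with amplitude $\vartheta$ we associate the operator
\begin{equation}\label{eq:rule}
\sum_{x}\vartheta\,X_{x}(S_{3})^{*}X_{x+1}(S_{4})^{*}\,\Pi_{x}\Pi_{x+1}\,X_{x+1}(S_{2})X_{x}(S_{1})+\text{h.c.}
\end{equation}
Let $\delta>0$ and $K=8R+6$. For each family we take the following rules with amplitude $\delta$, for all $i$ and $s$:
\begin{equation}\label{eq:rules1}
(\emptyset,Z)\to(T_{1}^{s},Y^{s})\;,\qquad(Z',\emptyset)\to(Y'^{s},T_{4}^{s})\;,\qquad(T_{i}^{s},\emptyset)\to(\emptyset,T_{i}^{s+1})\;.
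\end{equation}
We also take, for $r=0,\ldots,R$, the rule
\begin{equation}\label{eq:rules2}
(T_{2}^{r},T_{3}^{r})\to(Y^{r},Y'^{r})\qquad\text{with amplitude}\quad\begin{cases}\delta&r=0\;,\\ \delta^{K-4r}\xi_{r}&r\geq1\;,\end{cases}
\end{equation}
where each superscript is reduced by the appropriate modulus. The vector $\xi\in\mathbb{C}^{R}$ depends on the family. Let $\mathcal{A}$ be the sum of all these operators, and let $\cH_{a}=N_{a}-\mathcal{A}$.

Finally, let $B_{x}^{(i)*}=X_{x}(Z)^{*}X_{x+1}(Z')^{*}$, with the symbols of the $i$-th family, and let $O^{(1)}_{x}=f_{x}$, $O^{(2)}_{x}=\rho_{x}$. Our Hamiltonian is
\begin{equation}\label{eq:H}
\cH=\frac{1}{\lambda}\Big(\cH_{a}+\varepsilon\mathcal{W}+\varepsilon^{2}\mu\sum_{x}\rho_{x}\Big)\;,\qquad\mathcal{W}=\sum_{x}\sum_{i=1,2}\big(B_{x}^{(i)*}O_{x}^{(i)}+\text{h.c.}\big)\;,
\end{equation}
with $\varepsilon=\delta^{K+6}$ and $\lambda=\varepsilon^{2}\delta^{K+5}$. It is even, translation invariant and nearest-neighbor, and it commutes with $\mathcal{Q}$ and $(-1)^{N'}$. Its parameters are $\delta$, $\xi^{(1)}$, $\xi^{(2)}$ and $\mu\in\mathbb{R}$.

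\section{Main result and sketch of the proof}\label{sec:main}

\subsection{Main result}

For $t>0$ let $q=e^{-2\pi t}$, $\eta=q^{1/24}\prod_{r\geq1}(1-q^{r})$, and
\begin{equation}
\theta_{2}=\sum_{m\in\mathbb{Z}+1/2}q^{m^{2}/2}\;,\qquad\theta_{3}=\sum_{m\in\mathbb{Z}}q^{m^{2}/2}\;,\qquad\theta_{4}=\sum_{m\in\mathbb{Z}}(-1)^{m}q^{m^{2}/2}\;.
\end{equation}
The theory of $n$ massless Dirac fermions, summed over spin structures, is the $\mathrm{Spin}(2n)_{1}$ Wess--Zumino--Witten model \cite{DMS}. It is a unitary CFT with $c=n$. Its partition function on a rectangular torus is
\begin{equation}
\mathcal{Z}_{n}(t)=\frac{\theta_{2}^{2n}+\theta_{3}^{2n}+\theta_{4}^{2n}}{2\eta^{2n}}=\sum_{i\geq0}q^{\Delta_{i}-n/12}\;,
\end{equation}
where $0=\Delta_{0}<\Delta_{1}\leq\Delta_{2}\leq\ldots$ are the scaling dimensions, repeated according to multiplicity.

\begin{thm}[Main result.]\label{thm:main}
For every $n\geq2$ there exist an integer $d\leq384\sqrt{n}+1792$, a Hermitian matrix $\mathfrak{h}$ on $\mathbb{C}^{d}\otimes\mathbb{C}^{d}$ and $e_{0}\in\mathbb{R}$ such that, for all $t>0$,
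\begin{equation}\label{eq:mainZ}
\lim_{L\to\infty,\;L\in Q\mathbb{N}}\Tr e^{-tL(H_{L}-e_{0}L)}=\mathcal{Z}_{n}(t)\;.
\end{equation}
Consequently, the ordered eigenvalues of $H_{L}$ satisfy, for every $i\geq0$,
\begin{equation}\label{eq:mainE}
\lim_{L\to\infty,\;L\in Q\mathbb{N}}\frac{L}{2\pi}\big(E_{i}(L)-e_{0}L\big)=\Delta_{i}-\frac{n}{12}\;.
\end{equation}
\end{thm}

\begin{rem}
\begin{itemize}
\item[a)] For $n\geq2^{18}$ one has $c=n>d$, so the $c$--$d$ conjecture is false. For $n=2^{18}$ the construction gives $d=2^{17}$. The theorem also excludes every bound of the form $c=o(d^{2})$.
\item[b)] The value of $c$ does not depend on the unit of energy. If (\ref{eq:mainZ}) is matched with a modular invariant CFT of central charge $c$ and velocity $v$, the asymptotics as $t\to\infty$ and as $t\to0$ give $cv=n$ and $c/v=n$.
\item[c)] The condition $L\in Q\mathbb{N}$ makes the Fermi momenta commensurate with the ring. It plays the role of the condition $L\in d\mathbb{N}$ for the $SU(d)$ chain. The matrix $\mathfrak{h}$ does not depend on $L$.
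\item[d)] We do not decide whether (\ref{eq:cd}) holds for small $d$, nor whether $c$ is bounded at fixed $d$. Our method tunes about $n^{2}$ couplings with at most $d^{4}$ parameters, so it cannot be expected to go beyond quadratic growth.
\end{itemize}
\end{rem}

\subsection{Sketch of the proof}

At second order in $\varepsilon$, a fermion at $x$ creates the pair $(Z,Z')$, which propagates under $\cH_{a}$ and is absorbed at another site. In order to move, the pair must turn into four tokens. The tokens can recombine after $r$ steps through the rule (\ref{eq:rules2}) with label $r$. This produces a hopping proportional to $\xi^{(1)}_{r}$, and a density-density interaction proportional to $\xi^{(2)}_{r}$. The powers of $\delta$ are chosen so that all ranges $r\leq R$ contribute at the same order.

Given $U\in\mathfrak{B}$, we choose the parameters so that this effective Hamiltonian is $\cH_{0}+U$ at leading order. The exact integration of the $a$-modes gives the Euclidean action of $\cH_{0}+U$, plus a correction $E(U)$. The correction is of size $O(\delta)$, is not instantaneous, and contains monomials of all degrees. Proposition \ref{prp:tune} shows that, for any small and continuous correction, there is a $U$ for which the interaction flows to zero in the infrared. For this $U$, the partition function differs from the free one only by a factor $e^{-\beta Le_{1}+o(1)}$.

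\section{Functional integral formulation}\label{sec:func}

\subsection{Potentials and covariances}

Points of space-time are denoted by $\xx=(x_{0},x)\in\mathbb{R}\times\mathbb{Z}$, and $\int d\xx$ includes the sum over $x$. To each mode $i$ we associate Grassmann fields $\psi^{\pm}_{\xx,i}$. A \emph{potential} is a formal sum $V=\sum_{m\text{ even}}V_{m}$, with
\begin{equation}
V_{m}=\sum_{\text{labels}}\int W_{m}(d\xx_{1}\cdots d\xx_{m})\,\psi^{\pm}_{\xx_{1},i_{1}}\cdots\psi^{\pm}_{\xx_{m},i_{m}}\;.
\end{equation}
The kernels $W_{m}$ are translation invariant, antisymmetric complex measures, which depend on the labels $(\pm,i)$. The term $V_{0}$ is a constant per unit volume. All potentials conserve the charge and the parity of the neutral modes. For $h>0$ and $1\leq\ell\leq\infty$ we set
\begin{equation}
\|V\|_{h,\ell}=\sum_{m}h^{m}\sum_{\text{labels}}\int\big(1+\diam(\xx_{1},\ldots,\xx_{m})/\ell\big)^{4}\,|W_{m}|\;,
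\end{equation}
where the integral is taken per unit volume. A translation invariant operator, written in normal order, defines an instantaneous potential, which we denote by the same letter.

We identify a convolution kernel with its \emph{multiplier}, through $C(\xx)=\int\frac{d\kk}{(2\pi)^{2}}e^{-ik_{0}x_{0}+ikx}\hat{C}(\kk)$, where $\kk=(k_{0},k)$. A potential is called \emph{real} if it is invariant under the antilinear, order-reversing map $\psi^{\pm}_{(x_{0},x)}\mapsto\psi^{\mp}_{(-x_{0},x)}$. Self-adjoint operators give real potentials. A multiplier is called real if $\overline{\hat{C}(k_{0},k)}=\hat{C}(-k_{0},k)$. Reality is preserved by applying a real multiplier to both $\psi^{+}$ and $\psi^{-}$, and by contractions with a real covariance.

Fix $t>0$, $\sigma\in\{0,\frac12\}$, $\alpha\in(-\pi,\pi)$ and $\iota=\pm1$. Let $\beta=tL$ and $\Gamma=e^{i\alpha\mathcal{Q}}\iota^{N'}$. On the torus $\TT$ of sides $\beta,L$ we impose the boundary conditions associated with $\Tr_{\sigma}\Gamma e^{-\beta\cH}$. That is, $\psi^{-}$ is multiplied by $e^{2\pi i\sigma}$ around the spatial cycle. Around the time cycle it is multiplied by $-e^{-i\alpha}$ for a charged mode, and by $-\iota$ for a neutral one. The field $\psi^{+}$ acquires the conjugate phases. A potential is evaluated on $\TT$ by restricting $\xx_{1}$ to a fundamental domain.

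For a covariance $C(\xx-\yy)=\langle\psi^{-}_{\xx}\psi^{+}_{\yy}\rangle$, we denote by $C^{\TT}$ its version on the torus, obtained by summing over the allowed momenta. If $C$ decays rapidly, $C^{\TT}$ is the corresponding sum over images. At equal times we use the value at $x_{0}=0^{-}$. Estimates on the torus are understood for $L$ large, with constants that may depend on $t$ and $\alpha$.

We say that $\gamma$ is a \emph{determinant bound} for $C$ if
\begin{equation}
\big|\det\big(\langle\phi_{i},\phi'_{j}\rangle\,C(\xx_{i}-\yy_{j})\big)_{i,j\leq m}\big|\leq\gamma^{2m}
\end{equation}
for all $m$, all points and labels, and all vectors $\phi_{i},\phi_{j}'$ in the unit ball of a Hilbert space. We use three facts from \cite{PS}.
\begin{itemize}
\item[(i)] If $C$ is a scalar product of vectors of norm at most $\gamma$, then $\gamma$ is a determinant bound (Gram's inequality). In particular one can take $\gamma^{2}=(2\pi)^{-2}\int|\hat{C}|$, or the corresponding Riemann sum on $\TT$.
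\item[(ii)] The same $\gamma$ is a determinant bound for such a $C$ multiplied by $1(x_{0}>y_{0})$.
\item[(iii)] Determinant bounds add when covariances are added.
\end{itemize}
For $0<\lambda\leq1$, it follows that $3$ is a determinant bound for
\begin{equation}\label{eq:Clambda}
C^{\lambda}(\xx)=1(x_{0}>0)\,e^{-x_{0}/\lambda}\,\delta_{x,0}
\end{equation}
and for its version on $\TT$. Indeed, $e^{-|x_{0}|/\lambda}$ is of the type (i) with $\gamma=1$. For $x_{0},y_{0}\in[0,\beta)$, the images add a multiple of $e^{-x_{0}/\lambda}e^{-(\beta-y_{0})/\lambda}\delta_{x,y}$, with a coefficient of modulus at most $2$.

On the torus, $\langle e^{-V}\rangle_{C}$ is defined by expanding the exponential and applying Wick's rule. If $\gamma$ is a determinant bound for $C$, the series converges absolutely and
\begin{equation}\label{eq:crude}
|\langle e^{-V}\rangle_{C}-1|\leq\exp\big(\beta L\|V\|_{\gamma,\infty}\big)-1\;.
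\end{equation}

\subsection{A single integration step}

The effective potential $F(V)(\psi)=-\log\langle e^{-V(\psi+\cdot)}\rangle_{C}$ is given by the tree formula \cite{AR,SW,GeM}: $F=\sum_{N\geq1}F^{(N)}$, with
\begin{equation}\label{eq:tree}
F^{(N)}(V)=\frac{(-1)^{N-1}}{N!}\sum_{T}\int dP_{T}(\mathsf{s})\,e^{\Delta_{\mathsf{s}}}\prod_{\{i,j\}\in T}\Delta_{ij}\;V(\psi_{1})\cdots V(\psi_{N})\Big|_{\psi_{1}=\cdots=\psi_{N}=\psi}\;.
\end{equation}
The sum runs over the trees on $\{1,\ldots,N\}$. The operator $\Delta_{ij}$ contracts one field of the $i$-th factor with one of the $j$-th, and $\Delta_{\mathsf{s}}=\sum_{i\leq j}\mathsf{s}_{ij}\Delta_{ij}$. The probability measure $P_{T}$ is supported on positive semidefinite matrices with unit diagonal. On $\mathbb{R}\times\mathbb{Z}$ we take (\ref{eq:tree}) as the definition of $F$. Part a) of the next lemma is standard.

\begin{lem}[Bounds on the effective potential.]\label{lem:step}
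Let $C$ be a rapidly decaying covariance, diagonal in the mode label, with determinant bound $\gamma$. Suppose that $\int d\xx\,(1+|\xx|/\ell)^{4}|C(\xx)|\leq\mathfrak{a}\gamma^{2}$ for every mode, and write $\|V\|=\|V\|_{6\gamma,\ell}$.
\begin{itemize}
\item[a)] $F^{(N)}$ comes from an $N$-linear map, from the norm $\|\cdot\|$ to the norm $\|\cdot\|_{\gamma,\ell}$, of norm at most $\mathfrak{a}^{N-1}$. In particular, on the ball $\mathfrak{a}\|V\|\leq r\leq\frac12$, the map $F$ is $4$-Lipschitz and $F-F^{(1)}$ is $6r$-Lipschitz.
\item[b)] Suppose that $\gamma$ is also a determinant bound for $C^{\TT}$. There is a map $F^{\TT}$ on potentials, which obeys the bounds in a) also with $\ell$ replaced by $\infty$, such that
\begin{equation}\label{eq:semigroup}
\langle e^{-V}\rangle_{C^{\TT}+C'}=\langle e^{-F^{\TT}(V)}\rangle_{C'}
\end{equation}
whenever $\mathfrak{a}\|V\|_{6\gamma,\infty}\leq\frac12$ and $C'$ is a covariance on $\TT$ with determinant bound $\gamma$. Moreover, with $\Lambda=\min(\beta,L)$ and for $\mathfrak{a}\|V\|\leq\frac12$,
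\begin{equation}\label{eq:wrap}
\|F^{\TT}(V)-F(V)\|_{\gamma,\infty}\leq\Big(2\gamma^{-2}\sup_{|\xx|\leq\Lambda/2}|C^{\TT}(\xx)-C(\xx)|+4(2\ell/\Lambda)^{4}\Big)\|V\|\;.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
a) A field that is not on a line of the tree is either external or enters the determinant produced by $e^{\Delta_{\mathsf{s}}}$. Each alternative costs a factor $\gamma$. This settles the case $N=1$.

Let $N\geq2$. The weight of the set of all points is at most the product of the weights of the vertices and of the lines. Integrating the positions along the tree therefore gives the norms of the vertices, and a factor $\mathfrak{a}\gamma^{2}$ per line. There are $(N-2)!/\prod_{i}(n_{i}-1)!$ trees with degrees $n_{i}$, and $\sum_{i}n_{i}=2(N-1)$. At a vertex with $m$ fields, the fields on the lines can be chosen in $m!/(m-n_{i})!$ ways. Distributing the powers of $\gamma$ among the vertices, each vertex contributes at most
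\begin{equation}
\sum_{n_{i}}n_{i}\binom{m}{n_{i}}\gamma^{n_{i}}(2\gamma)^{m-n_{i}}\leq(4\gamma)^{m}\;.
\end{equation}
This proves the bound on $F^{(N)}$, and the Lipschitz bounds follow by summation.

b) Write (\ref{eq:tree}) on the torus, expand $C^{\TT}$ into images on the lines of the tree, and unfold the integrations. The result is the evaluation on $\TT$ of the potential $F^{\TT}(V)$ defined by (\ref{eq:tree}), with $C$ on the lines and $C^{\TT}$ in $\Delta_{\mathsf{s}}$. The proof of a) applies to it. Eq. (\ref{eq:semigroup}) holds order by order in $V$. After replacing $V$ by $zV$, both sides are analytic for $|z|\leq1$, so they are equal.

To prove (\ref{eq:wrap}), consider first the configurations in which the set of all points has diameter larger than $\Lambda/2$. The product of the weights is then at least $(\Lambda/2\ell)^{4}$, and we bound the two terms separately. For the other configurations we use
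\begin{equation}
e^{\Delta_{\mathsf{s}}^{\TT}}-e^{\Delta_{\mathsf{s}}}=\int_{0}^{1}du\;e^{u\Delta_{\mathsf{s}}^{\TT}}e^{(1-u)\Delta_{\mathsf{s}}}\,(\Delta^{\TT}_{\mathsf{s}}-\Delta_{\mathsf{s}})\;.
\end{equation}
The last factor contracts two fields and gives the supremum in (\ref{eq:wrap}). Extracting $\gamma^{-2}$, each field outside the tree now has four alternatives instead of two, each of cost $\gamma$. Thus $(4\gamma)^{m}$ is replaced by $(6\gamma)^{m}$, which is allowed by the definition of $\|V\|$.
\end{proof}

\section{Renormalization group analysis of the reference model}\label{sec:RG}

In this section $\psi$ is the field of the mode $f$ alone. Let $D(\kk)=-ik_{0}+e(k)$, and let $C_{f}^{\TT}$ be the covariance on $\TT$ with multiplier $1/D$. It is well defined, because the allowed frequencies satisfy $|k_{0}|\geq(\pi-|\alpha|)/\beta$.

\begin{prop}[Tuning to the free fixed point.]\label{prp:tune}
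There exist $h_{*}\geq3$ and $r_{*}>0$, depending only on $n$, such that $h_{*}$ is a determinant bound for $C_{f}^{\TT}$ and the following holds. Let $U\mapsto E(U)$ be a map from $\mathfrak{B}$ to the real potentials, continuous in the norm $\|\cdot\|_{h_{*},1}$, with $\|E(U)\|_{h_{*},1}\leq r_{*}$. Then there exist $U\in\mathfrak{B}$ and $e_{1}\in\mathbb{R}$ such that
\begin{equation}\label{eq:tune}
\lim_{L\to\infty}e^{\beta Le_{1}}\big\langle e^{-U-E(U)-E_{L}}\big\rangle_{C_{f}^{\TT}}=1
\end{equation}
for all $t,\sigma,\alpha$, and for all potentials $E_{L}$ with $\|E_{L}\|_{h_{*},\infty}=O(L^{-4})$.
\end{prop}

The rest of the section is the proof. We shall choose a scale ratio $M\geq36$, then an initial length $\ell_{0}$, and finally $r_{*}$. In Sections \ref{sec:scales}--\ref{sec:initial}, constants $c_{1}$ depend only on $n$, constants $c_{M}$ may also depend on $M$, and both may change from line to line.

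\subsection{Multiscale decomposition}\label{sec:scales}

Let $\chi:\mathbb{R}^{2}\to[0,1]$ be smooth, radial and nonincreasing in $|\pp|$, equal to $1$ for $|\pp|\leq1$ and to $0$ for $|\pp|\geq2$. Let $\kk_{\omega}=(0,k_{\omega})$ and $\chi_{\ell,\omega}(\kk)=\chi(\ell(\kk-\kk_{\omega}))$. Fix $\ell_{*}\geq1$ so that $16/\ell_{*}<2\pi/Q$, and $|D(\kk_{\omega}+\pp)|\geq|\pp|/2$ for $|\pp|\leq4/\ell_{*}$. For $\ell_{0}\geq4\ell_{*}$ put $\ell_{j}=M^{j}\ell_{0}$ and $\chi_{j}=\sum_{\omega}\chi_{\ell_{j},\omega}$. We define
\begin{equation}
\hat{C}_{\uv}=\frac{1-\chi_{0}}{D}\;,\qquad\hat{C}_{\geq j}=\frac{\chi_{j}}{D}\;,\qquad\hat{C}_{j}=\frac{\chi_{j}-\chi_{j+1}}{D}\;.
\end{equation}

The integral of $\chi_{j}/|D|$ is at most $c_{1}/\ell_{j}$. If $\ell_{j}\leq\Lambda$, its Riemann sum on $\TT$ is at most $c_{1}/\ell_{j}+O(1/L)$, where the last term accounts for the finitely many momenta closest to the Fermi points. Hence there are $\gamma=\gamma(n)$ and $N_{0}=N_{0}(t,\alpha)$ such that
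\begin{equation}
\gamma_{j}=\gamma\,\ell_{j}^{-1/2}
\end{equation}
is a determinant bound for $C_{j}$, and also for $C_{j}^{\TT}$, $C^{\TT}_{\geq j}$ and $C^{\TT}_{\geq j+1}$ if $\ell_{j}\leq L/N_{0}$. Integration by parts gives
\begin{equation}\label{eq:decay}
|C_{j}(\xx)|\leq c_{M}\,\ell_{j}^{-1}(1+|\xx|/\ell_{j})^{-7}\;.
\end{equation}
Thus Lemma \ref{lem:step} applies to $C_{j}$, with $\ell=\ell_{j}$ and $\mathfrak{a}_{j}=c_{M}\ell_{j}^{2}$. We call the resulting map $F_{j}$, and we use the dimensionless norms
\begin{equation}
\tn{V}_{j}=\ell_{j}^{2}\|V\|_{6\gamma_{j},\ell_{j}}\;,\qquad\mathcal{N}_{j}(W)=\ell_{j}^{2}\|W\|_{\gamma_{j},\ell_{j}}\;.
\end{equation}

The function $\hat{C}_{\uv}-(1-ik_{0})^{-1}$ is smooth, and its $L^{1}$ norm is bounded uniformly in $\ell_{0}$. The subtracted term is the multiplier of (\ref{eq:Clambda}) with $\lambda=1$. Therefore $C_{\uv}$ and $C_{\uv}^{\TT}$ have a determinant bound $\gamma_{\uv}\geq\max(3,24\gamma)$ independent of $\ell_{0}$. All derivatives of $\hat{C}_{\uv}$ of positive order are integrable, so $C_{\uv}$ decays faster than any power. Lemma \ref{lem:step} applies with $\ell=1$ and gives a map $F_{\uv}$. We set $h_{*}=6\gamma_{\uv}$. This is a determinant bound for $C_{f}^{\TT}=C_{\uv}^{\TT}+C^{\TT}_{\geq0}$.

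\subsection{Localization and renormalization}

Let $W$ be a real potential, and let $(\psi^{+},\hat{w}\psi^{-})$ be its quadratic part, with multiplier $\hat{w}$. Its running couplings on scale $j$ are $\cL_{j}W=u=(\nu,z,z',g)$, where
\begin{equation}
\nu_{\omega}=\ell_{j}\hat{w}(\kk_{\omega})\;,\qquad z_{\omega}=i\partial_{k_{0}}\hat{w}(\kk_{\omega})\;,\qquad z'_{\omega}=\partial_{k}\hat{w}(\kk_{\omega})\;.
\end{equation}
To define $g$, substitute $\psi^{\pm}_{\xx}=\sum_{\omega}e^{\mp ik_{\omega}x}\zeta^{\pm}_{\omega}$ in $W_{4}$, with constant Grassmann variables $\zeta^{\pm}_{\omega}$. By (\ref{eq:nonres}), the result per unit volume has the form $\sum_{\omega<\omega'}g_{\omega\omega'}\zeta^{+}_{\omega}\zeta^{-}_{\omega}\zeta^{+}_{\omega'}\zeta^{-}_{\omega'}$. All these couplings are real numbers, because $W$ is real. We write $\bar{u}=(z,z',g)$ for the marginal ones.

Let $\psi^{\pm}_{j,\omega}$ be obtained by applying to $\psi^{\pm}$ the multiplier $\chi_{\ell_{j}/2,\omega}$, which equals $1$ on the support of $\chi_{\ell_{j},\omega}$. With $\pp=(p_{0},p)=\kk-\kk_{\omega}$, define
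\begin{equation}
L_{j}(u)=\sum_{\omega}\big(\psi^{+}_{j,\omega},(\nu_{\omega}/\ell_{j}-iz_{\omega}p_{0}+z'_{\omega}p)\psi^{-}_{j,\omega}\big)+\sum_{\omega<\omega'}g_{\omega\omega'}\int d\xx\,(\psi^{+}_{j,\omega}\psi^{-}_{j,\omega}\psi^{+}_{j,\omega'}\psi^{-}_{j,\omega'})(\xx)\;.
\end{equation}
By scaling, $\tn{L_{j}(u)}_{j}\leq c_{1}|u|$. Finally, let
\begin{equation}
\cR_{j}W=(W_{2}+W_{4})\Big(\sum_{\omega}\psi_{j,\omega}\Big)-L_{j}(\cL_{j}W)+\sum_{m\geq6}W_{m}\;.
\end{equation}
On fields whose momenta lie in the support of $\chi_{j}$, we have the exact identity
\begin{equation}\label{eq:LR}
W=W_{0}+L_{j}(\cL_{j}W)+\cR_{j}W\;.
\end{equation}

\begin{lem}[Dimensional gain.]\label{lem:gain}
For $1\leq\ell\leq\ell_{j}$,
\begin{equation}\label{eq:gain}
\|\cR_{j}W_{2}\|_{1,\ell_{j}}\leq c_{1}(\ell/\ell_{j})^{2}\|W_{2}\|_{1,\ell}\;,\qquad\|\cR_{j}W_{4}\|_{1,\ell_{j}}\leq c_{1}(\ell/\ell_{j})\|W_{4}\|_{1,\ell}\;.
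\end{equation}
Furthermore, writing $\cL_{j+1}W=(\nu,\bar{u})$,
\begin{equation}\label{eq:gain2}
\tn{\cR_{j+1}W}_{j+1}\leq\frac{c_{1}}{M}\mathcal{N}_{j}(W)\;,\qquad|\bar{u}|\leq c_{1}\mathcal{N}_{j}(W)\;,\qquad|\nu|\leq c_{1}M\mathcal{N}_{j}(W)\;.
\end{equation}
\end{lem}

\begin{proof}
Expand $W_{2}$ and $W_{4}$ in the components $\psi_{j,\omega}$. If the Fermi momenta of a term do not sum to zero, their sum is at distance at least $2\pi/Q>16/\ell_{j}$ from $2\pi\mathbb{Z}$. Its kernel then vanishes, by translation invariance.

In the remaining terms, factor out the oscillations $e^{\mp ik_{\omega}x}$. The field at $\xx_{i}$ is smeared with $\ell_{j}^{-2}\varphi((\cdot-\xx_{i})/\ell_{j})$, for a fixed Schwartz function $\varphi$. Subtracting $L_{j}(\cL_{j}W)$ amounts to subtracting the Taylor polynomial at $\xx_{i}=\xx_{1}$, of order $1$ for $W_{2}$ and of order $0$ for $W_{4}$. Note that the zeroth order term vanishes when the four labels $\omega$ coincide. Let $y=\diam(\xx_{1},\ldots,\xx_{m})$. The weighted $L^{1}$ norm of the Taylor remainder is at most
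\begin{equation}
c_{1}\min(1,y/\ell_{j})^{\kappa}(1+y/\ell_{j})^{4}\leq16c_{1}(\ell/\ell_{j})^{\kappa}(1+y/\ell)^{4}\;,
\end{equation}
with $\kappa=2$ for $W_{2}$ and $\kappa=1$ for $W_{4}$. This proves (\ref{eq:gain}).

In passing from $\mathcal{N}_{j}$ to $\tn{\cdot}_{j+1}$, the terms of degree $m$ acquire the factor $M^{2}(36/M)^{m/2}$. This is at most $c_{1}/M$ for $m\geq6$. For $m=2,4$ we combine it with (\ref{eq:gain}). The bounds on the couplings follow from their definitions.
\end{proof}

\subsection{The flow of the running coupling constants}

Given $V_{j}=L_{j}(u_{j})+\cK_{j}$, with $\cK_{j}$ real and without constant term, we set
\begin{equation}\label{eq:flow}
u_{j+1}=\cL_{j+1}F_{j}(V_{j})\;,\qquad\cK_{j+1}=\cR_{j+1}F_{j}(V_{j})\;.
\end{equation}
We denote by $\mathsf{e}_{j}$ the constant term of $F_{j}(V_{j})$.

\begin{prop}[The stable manifold.]\label{prp:stable}
There exist $M$, $c_{*}$ and $r_{1}>0$, independent of $\ell_{0}$, and a $c_{*}$-Lipschitz map $\Psi$ on the ball $\tn{\cK_{0}}_{0}\leq r_{1}$, with $\Psi(0)=0$, such that the following holds. The flow (\ref{eq:flow}) starting from $u_{0}=\Psi(\cK_{0})$ exists for all $j$, and
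\begin{equation}\label{eq:stable}
\mathfrak{a}_{j}\|V_{j}\|_{6\gamma_{j},\ell_{j}}\leq\tfrac14\;,\qquad\tn{V_{j}}_{j}\leq c_{*}2^{-j}\;,\qquad|\mathsf{e}_{j}|\leq4c_{*}2^{-j}\ell_{j}^{-2}\;.
\end{equation}
\end{prop}

\begin{proof}
Up to a constant, $F_{j}^{(1)}(L_{j}(u))$ equals $L_{j}(u)$ plus the tadpole of the quartic term. The multiplier of the tadpole is constant near each $\kk_{\omega}$, and it is bounded by $c_{1}|g|/\ell_{j}$. Hence it contributes to $\nu_{j+1}$ but not to $\bar{u}_{j+1}$. We write the flow as
\begin{equation}
\nu_{j+1}=M\nu_{j}+b^{\nu}_{j}\;,\qquad\bar{u}_{j+1}=\bar{u}_{j}+b^{u}_{j}\;,\qquad\cK_{j+1}=b^{\cK}_{j}\;,
\end{equation}
where the $b_{j}$ are functions of $(u_{j},\cK_{j})$ which vanish at zero. Consider two points with $|u|+\tn{\cK}_{j}\leq r$, for $r$ small depending on $M$. Denote differences by $\partial$, and let $\varrho=|\partial u|+\tn{\partial\cK}_{j}$. Lemmas \ref{lem:step} and \ref{lem:gain} give
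\begin{equation}\label{eq:lip}
\begin{split}
|\partial b_{j}^{\nu}|&\leq c_{1}M\big(|\partial\bar{u}|+\tn{\partial\cK}_{j}\big)+c_{M}r\varrho\;,\\
|\partial b_{j}^{u}|&\leq c_{1}\tn{\partial\cK}_{j}+c_{M}r\varrho\;,\qquad\tn{\partial b^{\cK}_{j}}_{j+1}\leq\frac{c_{1}}{M}\varrho\;.
\end{split}
\end{equation}
For $A\geq1$, equip the sequences $(u_{j},\cK_{j})_{j\geq0}$ with the norm
\begin{equation}
\sup_{j}2^{j}\big(|\nu_{j}|+A|\bar{u}_{j}|+A^{2}\tn{\cK_{j}}_{j}\big)\;.
\end{equation}
Consider the map that sends a sequence to the one with the prescribed $\cK_{0}$, and with
\begin{equation}
\nu_{j}=-\sum_{i\geq j}M^{j-i-1}b^{\nu}_{i}\;,\qquad\bar{u}_{j}=-\sum_{i\geq j}b^{u}_{i}\;,\qquad\cK_{j+1}=b_{j}^{\cK}\;.
\end{equation}
By (\ref{eq:lip}), its Lipschitz constant on the ball of radius $r$ is at most $c_{1}/A+c_{1}A^{2}/M+c_{M}A^{2}r$. Choose $A$, then $M$, then $r$, so that this is at most $1/2$, and so that the first bound in (\ref{eq:stable}) holds on the ball.

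The image of the zero sequence has norm $A^{2}\tn{\cK_{0}}_{0}$. For $\tn{\cK_{0}}_{0}\leq r_{1}:=r/(2A^{2})$ there is thus a unique fixed point in the ball, and it is $2A^{2}$-Lipschitz in $\cK_{0}$. The fixed point solves (\ref{eq:flow}), and we let $\Psi(\cK_{0})$ be its component $u_{0}$. The bound on $\mathsf{e}_{j}$ follows from Lemma \ref{lem:step} a).
\end{proof}

\subsection{Choice of the initial data}\label{sec:initial}

The couplings $z_{\omega}$ cannot be adjusted by a Hamiltonian, but they can be adjusted by a change of variables. For small $\zeta\in\mathbb{R}^{2n}$, let $\mathsf{m}_{\zeta}=(1+\sum_{\omega}\zeta_{\omega}\chi_{\ell_{0},\omega})^{1/2}$. Let $\mathcal{T}_{\zeta}V$ be obtained from $V$ by applying the multiplier $\mathsf{m}_{\zeta}$ to both $\psi^{+}$ and $\psi^{-}$, and let
\begin{equation}
\mathcal{D}_{\zeta}=\Big(\psi^{+},\sum_{\omega}\zeta_{\omega}\chi_{\ell_{*},\omega}D\,\psi^{-}\Big)\;.
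\end{equation}
The expectation with covariance $C^{\TT}_{\geq0}$ is a finite-dimensional Berezin integral, with action $(\psi^{+},\chi_{0}^{-1}D\psi^{-})$. Rescaling the variables by $\mathsf{m}_{\zeta}$ gives
\begin{equation}\label{eq:rescale}
\langle e^{-V}\rangle_{C^{\TT}_{\geq0}}=\Big(\prod_{\kk}\mathsf{m}_{\zeta}(\kk)^{-2}\Big)\big\langle e^{-\mathcal{T}_{\zeta}V-\mathcal{D}_{\zeta}}\big\rangle_{C^{\TT}_{\geq0}}\;.
\end{equation}
By Poisson summation, the product equals $e^{-\beta L\mathsf{e}_{\zeta}+o(1)}$, with $\mathsf{e}_{\zeta}=\int\frac{d\kk}{(2\pi)^{2}}\log\mathsf{m}_{\zeta}^{2}$. The kernel of $\mathsf{m}_{\zeta}-\mathsf{m}_{\zeta'}$ has $L^{1}$ norm at most $c_{1}|\zeta-\zeta'|$ with respect to the weight $(1+|\xx|/\ell_{0})^{4}$. Since $\gamma_{\uv}\geq24\gamma_{0}$, for small $\zeta,\zeta'$ we get
\begin{equation}\label{eq:Tzeta}
\|\mathcal{T}_{\zeta}V-\mathcal{T}_{\zeta'}V\|_{6\gamma_{0},\ell_{0}}\leq c_{1}|\zeta-\zeta'|\,\|V\|_{\gamma_{\uv},1}\;.
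\end{equation}
The potential from which the flow starts is
\begin{equation}
W=\mathcal{T}_{\zeta}F_{\uv}\big(U+E(U)\big)+\mathcal{D}_{\zeta}\;,\qquad u_{0}=\cL_{0}W\;,\qquad\cK_{0}=\cR_{0}W\;.
\end{equation}
We have to find $(U,\zeta)$ such that $u_{0}=\Psi(\cK_{0})$.

\paragraph{The linearized problem.} Let $W^{\mathrm{lin}}=F^{(1)}_{\uv}(U)+\mathcal{D}_{\zeta}$. We claim that there is a linear map $u\mapsto(U,\zeta)$, bounded uniformly in $\ell_{0}$, such that $\cL_{0}W^{\mathrm{lin}}=u$.

Up to a constant, $F_{\uv}^{(1)}(U)$ is an element of $\mathfrak{P}$. It has the same $w_{r}$ as $U$, while the $\tau_{r}$ are shifted by a linear function of the $w_{r}$. The shift is bounded uniformly in $\ell_{0}$, since $|C_{\uv}|\leq\gamma_{\uv}^{2}$. We may therefore prescribe $F^{(1)}_{\uv}(U)$ instead of $U$. Its quartic couplings are
\begin{equation}
g_{\omega\omega'}=2\sum_{r=1}^{R}w_{r}\big(1-\cos r(k_{\omega}-k_{\omega'})\big)\;.
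\end{equation}
The functions $1-\cos rk$, $1\leq r\leq R$, span the polynomials in $\cos k$ of degree at most $R$ that vanish at $\cos k=1$. Since $R\geq n(2n-1)$, and the numbers $\cos(k_{\omega}-k_{\omega'})$ are distinct and different from $1$, every $g$ can be obtained.

Next, take $\zeta=z$. Choose the dispersion relation of $F^{(1)}_{\uv}(U)$ to have value $\nu_{\omega}/\ell_{0}$ and derivative $z'_{\omega}-z_{\omega}v_{\omega}$ at each $k_{\omega}$. This is possible by Hermite interpolation with a real trigonometric polynomial of degree $2n\leq R$. The claim follows.

With this choice, $W^{\mathrm{lin}}$ has degree at most four and $\|W^{\mathrm{lin}}\|_{1,1}\leq c_{1}|u|$. By (\ref{eq:gain}) with $\ell=1$,
\begin{equation}\label{eq:Klin}
\tn{\cR_{0}W^{\mathrm{lin}}}_{0}\leq c_{1}|u|/\ell_{0}\;.
\end{equation}
We now fix $\ell_{0}$ so that $c_{*}c_{1}/\ell_{0}\leq1/4$.

\paragraph{The nonlinear problem.} From now on $(U,\zeta)$, and hence $W$, are functions of $u$. For $|u|$ and $r_{*}$ small, they are well defined and continuous, and $U\in\mathfrak{B}$. By Lemma \ref{lem:step} a) and (\ref{eq:Tzeta}),
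\begin{equation}
|\cL_{0}(W-W^{\mathrm{lin}})|+\tn{\cR_{0}(W-W^{\mathrm{lin}})}_{0}\leq c_{2}(|u|^{2}+r_{*})\;,
\end{equation}
where $c_{2}$ depends on $\ell_{0}$. The continuous map
\begin{equation}
u\mapsto u-\cL_{0}W+\Psi(\cR_{0}W)
\end{equation}
is therefore bounded by $|u|/4+(1+c_{*})c_{2}(|u|^{2}+r_{*})$. Choose a small radius $r_{2}$ and then $r_{*}$, so that $\tn{\cR_{0}W}_{0}\leq r_{1}$ on the ball $|u|\leq r_{2}$, and so that the map sends this ball into itself. We also require that $U+E(U)$ lies in half the ball on which Lemma \ref{lem:step} applies to $C_{\uv}$. Brouwer's theorem gives a fixed point, at which $u_{0}=\Psi(\cK_{0})$.

This determines $U$, independently of $t,\sigma,\alpha$ and $L$. We set
\begin{equation}
e_{1}=\mathsf{e}_{\zeta}+W_{0}+\sum_{j\geq0}\mathsf{e}_{j}\;,
\end{equation}
where $W_{0}$ is the constant term of $W$. This is a real number.

\subsection{The finite-size corrections}

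It remains to prove (\ref{eq:tune}). Constants may now depend on everything except $j$ and $L$. Let $J$ be the largest integer with $\ell_{J}\leq L/N_{0}$.

We integrate $C_{\uv}^{\TT}$ using Lemma \ref{lem:step} b), and we apply (\ref{eq:rescale}) and (\ref{eq:LR}). This gives
\begin{equation}
\big\langle e^{-U-E(U)-E_{L}}\big\rangle_{C_{f}^{\TT}}=e^{-\beta L(\mathsf{e}_{\zeta}+W_{0})+o(1)}\big\langle e^{-V_{0}-\mathcal{E}_{0}}\big\rangle_{C^{\TT}_{\geq0}}\;.
\end{equation}
Here $V_{0}=L_{0}(u_{0})+\cK_{0}$, and $\mathcal{E}_{0}$ has no constant term and satisfies $\|\mathcal{E}_{0}\|_{6\gamma_{0},\infty}=O(L^{-4})$.

Suppose that we have reached the potential $V_{j}+\mathcal{E}_{j}$ on a scale $j<J$, and that
\begin{equation}\label{eq:ind}
\epsilon_{j}:=\ell_{j}^{2}\|\mathcal{E}_{j}\|_{6\gamma_{j},\infty}\leq c_{3}\,2^{-j}(\ell_{j}/L)^{4}\;.
\end{equation}
The right-hand side is $O(2^{-J})$ uniformly in $j\leq J$, so Lemma \ref{lem:step} b) applies for $L$ large. Write $F_{j}^{\TT}(V_{j}+\mathcal{E}_{j})=F_{j}(V_{j})+\mathcal{E}_{j}'$. By (\ref{eq:decay}), the supremum in (\ref{eq:wrap}) is $O(\ell_{j}^{-1}(\ell_{j}/L)^{7})$. Together with (\ref{eq:stable}), this gives
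\begin{equation}\label{eq:Eprime}
\ell_{j}^{2}\|\mathcal{E}_{j}'\|_{\gamma_{j},\infty}\leq4\epsilon_{j}+c_{4}\,2^{-j}(\ell_{j}/L)^{4}\;.
\end{equation}
In the remaining integral, (\ref{eq:LR}) allows us to replace $F_{j}(V_{j})$ by $\mathsf{e}_{j}+V_{j+1}$. Let $\mathcal{E}_{j+1}$ be the nonconstant part of $\mathcal{E}_{j}'$. Then $\epsilon_{j+1}$ is at most $36M$ times (\ref{eq:Eprime}). Since $180M\leq M^{4}/2$, the bound (\ref{eq:ind}) propagates, provided $c_{3}\geq c_{4}$ is chosen large enough for $j=0$.

Three errors are left. The constant terms of the $\mathcal{E}'_{j}$ contribute to the exponent
\begin{equation}
O\Big(\beta L\sum_{j<J}\ell_{j}^{-2}\,2^{-j}(\ell_{j}/L)^{4}\Big)=O(2^{-J})\;.
\end{equation}
The tail $\beta L\sum_{j\geq J}|\mathsf{e}_{j}|$ is $O(2^{-J})$, by (\ref{eq:stable}) and because $L/\ell_{J}\leq MN_{0}$. For the same reason, (\ref{eq:crude}) gives $\langle e^{-V_{J}-\mathcal{E}_{J}}\rangle_{C^{\TT}_{\geq J}}=1+O(2^{-J})$. As $J\to\infty$ with $L$, this proves Proposition \ref{prp:tune}.\qed

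\section{Connection with the nearest-neighbor chain}\label{sec:conn}

\subsection{Propagation of the tokens}

Fix a family, and drop its label. Let $\Omega$ be the vacuum of the $a$-modes, and define
\begin{equation}
\Phi_{x}=B_{x}^{*}\Omega\;,\qquad\Xi_{x}=\sum_{k=0}^{K+5}(N_{a}^{-1}\mathcal{A})^{k}N_{a}^{-1}\Phi_{x}\;.
\end{equation}
The vector $\Xi_{x}$ is supported within a distance of $x$ that depends only on $n$. All amplitudes are $O(\delta)$ for bounded $\xi$, so
\begin{equation}\label{eq:res}
\Phi_{x}-\cH_{a}\Xi_{x}=(\mathcal{A}N_{a}^{-1})^{K+6}\Phi_{x}=O(\delta^{K+6})\;.
\end{equation}
We introduce the function
\begin{equation}\label{eq:G}
G(y)=\langle\Phi_{x+y},\Xi_{x}\rangle+\langle\Xi_{x+y},\Phi_{x}\rangle-\langle\Xi_{x+y},\cH_{a}\Xi_{x}\rangle\;.
\end{equation}
Its support is bounded uniformly in the parameters, and $G(-y)=\overline{G(y)}$.

\begin{lem}[Effective couplings.]\label{lem:paths}
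There exist $\kappa_{1},\ldots,\kappa_{R}>0$, independent of $\delta$ and $\xi$, such that, uniformly for bounded $\xi$,
\begin{equation}
G(r)=\delta^{K+5}\kappa_{r}\xi_{r}+O(\delta^{K+6})\quad(1\leq r\leq R)\;,\qquad G(y)=O(\delta^{K+6})\quad(y>R)\;.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:res}), it suffices to study $\langle\Phi_{x+y},\Xi_{x}\rangle$ for $y>0$. This is a sum over the sequences of at most $K+5$ moves which lead from $\Phi_{x}$ to $\Phi_{x+y}$, a move being a rule or its reverse. The weight of a sequence is the product of its amplitudes, divided by the product of the values of $N_{a}$ along it. No fermionic signs occur, since at most one odd symbol is present at any time.

We describe the configurations that can be reached. There is a \emph{core}, which is either an adjacent pair ($Z$ or $Y$, followed by $Z'$ or $Y'$), or a token $T_{2}$ to the left of a token $T_{3}$. There is a token $T_{1}$ on its left exactly when $Z$ is absent, and a token $T_{4}$ on its right exactly when $Z'$ is absent. We call (\ref{eq:rules2}) a \emph{merge} with label $r$, and its reverse a \emph{split}. The adjacent pair changes position only by a split followed by a merge.

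Let $\Sigma$ be the sum of the labels of the merges, minus the sum of the labels of the splits. We claim that
\begin{equation}\label{eq:CRT}
y\equiv\Sigma\pmod{P}\;.
\end{equation}
The superscript of a token increases by its displacement. Hence, between a split with label $r$ and the following merge with label $r'$, the core moves by $r'-r$ modulo $P_{2}$ and modulo $P_{3}$. This proves (\ref{eq:CRT}) modulo $P_{2}P_{3}$.

Next, consider an interval from an emission of $T_{1}^{s}$ to the following absorption of $T_{1}^{s'}$. Modulo $P_{1}$, the core has moved by $s'-s$. The superscript of $Y$ shows that, again modulo $P_{1}$, the first split in the interval has label $s$, each merge has the same label as the next split, and the last merge has label $s'$. So the interval contributes $s'-s$ to $\Sigma$ modulo $P_{1}$; if it contains no split, then $s'=s$. Outside such intervals the core does not move, split or merge. This proves (\ref{eq:CRT}) modulo $P_{1}$, and the argument modulo $P_{4}$ is identical.

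Each of the four kinds of token has total net displacement $y$, so the sequence contains at least $4y$ hops. It also contains at least two emissions, two absorptions, one split and one merge. We distinguish three cases, according to the number of splits and merges with nonzero label.
\begin{itemize}
\item If there is none, then $y\geq P$ by (\ref{eq:CRT}). The weight is $O(\delta^{4P})$, and $4P\geq8R+12=K+6$.
\item If there are at least two, the weight is $O(\delta^{2(K-4R)})=O(\delta^{K+6})$.
\item If there is exactly one, with label $r$, then $y\equiv\pm r$ modulo $P$. Since $P>2R$, we have $y\geq r$, with equality only if that move is a merge. The weight is $O(\delta^{K-4r+4y+5})$.
\end{itemize}
Thus only the sequences with $y=r$, one merge with label $r$, and exactly $4r+6\leq K+5$ moves contribute at order $\delta^{K+5}$. Each of them contributes a positive multiple of $\delta^{K+5}\xi_{r}$. There is at least one: emit $T_{1}^{0}$ and $T_{4}^{0}$, split with label $0$, move $T_{4},T_{3},T_{2},T_{1}$ in turn by $r$ sites, merge, and absorb.
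\end{proof}

Given $U\in\mathfrak{B}$, let $\tau_{r},w_{r}$ be the coefficients of $\cH_{0}+U$ in (\ref{eq:P}). We choose
\begin{equation}\label{eq:choice}
\xi^{(1)}_{r}=-\frac{\tau_{r}}{\kappa_{r}^{(1)}}\;,\qquad\xi_{r}^{(2)}=-\frac{w_{r}}{2\kappa_{r}^{(2)}}\;,\qquad\mu=G^{(1)}(0)+G^{(2)}(0)+\delta^{K+5}\tau_{0}\;.
\end{equation}
These parameters are bounded for $\delta\leq1$ and continuous in $U$. By Lemma \ref{lem:paths},
\begin{equation}\label{eq:Heff}
\mu\sum_{x}\rho_{x}-\sum_{i=1,2}\sum_{x,y}G^{(i)}(y)\,O^{(i)*}_{x+y}O^{(i)}_{x}=\delta^{K+5}\big(\cH_{0}+U+O(\delta)\big)\;,
\end{equation}
where the error is an interaction of bounded range.

\subsection{Integration of the gapped modes}

\begin{prop}[Reduction to the reference model.]\label{prp:red}
Let $h_{*},r_{*}$ be as in Proposition \ref{prp:tune}. For $\delta$ small enough, there is a continuous map $U\mapsto E(U)$ from $\mathfrak{B}$ to the real potentials of the mode $f$, with $\|E(U)\|_{h_{*},1}\leq r_{*}$, such that the following holds. For the Hamiltonian (\ref{eq:H}) with the parameters (\ref{eq:choice}), and for all $t,\sigma,\alpha,\iota$,
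\begin{equation}\label{eq:red}
\Tr_{\sigma}\Gamma e^{-\beta\cH}=(1+o(1))\prod_{k\in\frac{2\pi}{L}(\mathbb{Z}+\sigma)/2\pi\mathbb{Z}}\big(1+e^{i\alpha-\beta e(k)}\big)\;\big\langle e^{-U-E(U)-E_{L}}\big\rangle_{C_{f}^{\TT}}\;,
\end{equation}
with $\|E_{L}\|_{h_{*},\infty}=O(L^{-4})$.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|=\|\cdot\|_{6h_{*},1}$. Except in the last paragraph, all constants depend only on $n$.

\paragraph{Conjugation.} Let $\Xi^{(i)*}_{x}$ denote the polynomial in the operators $a^{*}$ that creates $\Xi_{x}^{(i)}$ from $\Omega$, and set
\begin{equation}
\mathcal{S}=\sum_{x}\sum_{i=1,2}\big(\Xi^{(i)*}_{x}O_{x}^{(i)}-\text{h.c.}\big)\;.
\end{equation}
This operator is even, anti-Hermitian and of bounded range, and it commutes with $\Gamma$. The $k$-fold commutator of $\mathcal{S}$ with $\lambda\cH$ is, per site, a sum of at most $c_{1}^{k}k!$ terms. Each has operator norm at most $c_{1}^{k}$ and is supported on an interval of at most $c_{1}k$ sites. An operator on an interval of $l$ sites gives a potential of norm at most $c_{1}^{l}$ times its operator norm. Hence the commutator series converges in $\|\cdot\|$ for small $\varepsilon$, and
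\begin{equation}\label{eq:SW}
\lambda\,e^{\varepsilon\mathcal{S}}\cH e^{-\varepsilon\mathcal{S}}=\cH_{a}+\varepsilon\mathcal{W}_{1}+\varepsilon^{2}\Big(\mathcal{W}_{2}+\mu\sum_{x}\rho_{x}\Big)+O(\varepsilon^{3})\;,
\end{equation}
where $\mathcal{W}_{1}=\mathcal{W}+[\mathcal{S},\cH_{a}]$ and $\mathcal{W}_{2}=[\mathcal{S},\mathcal{W}]+\frac12[\mathcal{S},[\mathcal{S},\cH_{a}]]$.

Let $\Pi=\prod_{x}\Pi_{x}$, computed on a large ring. Since $\cH_{a}\Pi=0$, we have $\mathcal{W}_{1}\Pi=\mathcal{W}\Pi-\cH_{a}\mathcal{S}\Pi$. This operator determines the normal-ordered monomials of $\mathcal{W}_{1}$ that contain no annihilation operator $a$. By (\ref{eq:res}) they are $O(\delta^{K+6})=O(\varepsilon)$, and each contains some $a^{*}$. The monomials without $a^{*}$ are their adjoints. Furthermore,
\begin{equation}
\Pi\mathcal{W}_{2}\Pi=-(\mathcal{S}\Pi)^{*}\mathcal{W}\Pi-(\mathcal{W}\Pi)^{*}\mathcal{S}\Pi+(\mathcal{S}\Pi)^{*}\cH_{a}\mathcal{S}\Pi=-\sum_{i,x,y}G^{(i)}(y)\,O^{(i)*}_{x+y}O^{(i)}_{x}\,\Pi\;.
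\end{equation}
There are no cross terms, because the two families use different symbols.

Let $V_{\flat}$ be the sum of $-\mathcal{A}$ and of the monomials of $\varepsilon\mathcal{W}_{1}$ which contain both $a$ and $a^{*}$. By (\ref{eq:rule}), every monomial of $V_{\flat}$ contains both. Define $V_{\sharp}$ by writing (\ref{eq:SW}) as $N_{a}+\lambda\cH_{0}+V_{\flat}+V_{\sharp}$, and let $V^{0}_{\sharp}$ be its part without $a$-modes. The above computations and (\ref{eq:Heff}) give
\begin{equation}\label{eq:sizes}
\|V_{\flat}\|=O(\delta)\;,\qquad\|V_{\sharp}\|=O(\varepsilon^{2})\;,\qquad\|\lambda^{-1}V^{0}_{\sharp}-U\|=O(\delta+\varepsilon^{3}/\lambda)=O(\delta)\;.
\end{equation}

\paragraph{The effective potential.} We regard $V=\lambda^{-1}(V_{\flat}+V_{\sharp})$ as a perturbation of the free Hamiltonian $\lambda^{-1}N_{a}+\cH_{0}$. The $a$-modes have the covariance (\ref{eq:Clambda}). We apply Lemma \ref{lem:step} to this covariance, extended by zero on the mode $f$, with $\gamma=h_{*}$, $\ell=1$ and $\mathfrak{a}=O(\lambda)$. Then $\mathfrak{a}\|V\|=O(\delta)$. We define $U+E(U)$ as $F(V)$, with the external $a$-fields set to zero. This is a real potential, and it is continuous in $U$.

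Consider a nonzero Wick pairing contributing to $F(V)$, in which some vertex contains $a$-fields. All these fields are contracted. The vertices are instantaneous, and $C^{\lambda}$ vanishes unless the annihilation is strictly later than the creation. So, among the vertices containing $a$-fields, an earliest one contains only creation fields and a latest one only annihilation fields. These are two distinct vertices, and neither comes from $V_{\flat}$. Thus the terms of order at most one in $V_{\sharp}$ sum to $\lambda^{-1}V_{\sharp}^{0}$.

By Lemma \ref{lem:step} a), the other terms are bounded by
\begin{equation}
\sum_{N\geq2}\binom{N}{2}\mathfrak{a}^{N-1}\big(\lambda^{-1}(\|V_{\flat}\|+\|V_{\sharp}\|)\big)^{N-2}\,\|\lambda^{-1}V_{\sharp}\|^{2}=O(\varepsilon^{4}/\lambda)=O(\delta)\;.
\end{equation}
Together with (\ref{eq:sizes}), this shows that $\|E(U)\|_{h_{*},1}=O(\delta)$. We fix $\delta$ so that this norm is at most $r_{*}$.

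\paragraph{The trace on the ring.} Conjugation by $e^{\varepsilon\mathcal{S}}$ does not change the left-hand side of (\ref{eq:red}). On the ring, the commutators of order less than $L/c_{1}$ are the periodizations of those on the line. The higher ones, both on the ring and on the line, are exponentially small in $L$ in the norm $\|\cdot\|_{6h_{*},\infty}$. By the Dyson series and Wick's theorem, the trace equals
\begin{equation}
\Tr_{\sigma}\big(\Gamma e^{-\beta(\lambda^{-1}N_{a}+\cH_{0})}\big)\;\big\langle e^{-V-V_{L}}\big\rangle\;,
\end{equation}
where $V_{L}$ is exponentially small, and the covariance is the direct sum of $C_{f}^{\TT}$ and of the torus version of (\ref{eq:Clambda}). In the free trace, the $a$-modes give a factor $1+O(Le^{-\beta/\lambda})$. Integrating them out by Lemma \ref{lem:step} b), with $C'=C_{f}^{\TT}$, we obtain (\ref{eq:red}). The bound on $E_{L}$ follows from (\ref{eq:wrap}) and from the Lipschitz bound on $F^{\TT}$.
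\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We apply Proposition \ref{prp:tune} to the map $E$ of Proposition \ref{prp:red}. This gives $U$ and $e_{1}$. Let $\cH$ be the corresponding Hamiltonian (\ref{eq:H}), and $\mathfrak{h}$ its Jordan--Wigner transform. The bound on $d$ is (\ref{eq:dim}). We set
\begin{equation}
e_{0}=e_{1}+\int_{0}^{2\pi}\frac{dk}{2\pi}\min(e(k),0)\;,\qquad\bar{\rho}=\frac{1}{2\pi}\big|\{k\in[0,2\pi):e(k)<0\}\big|\;.
\end{equation}
For $L\in Q\mathbb{N}$, the number $\bar{\rho}L$ is an even integer.

\paragraph{The free partition function.} Consider the product in (\ref{eq:red}), and extract the factor $e^{i\alpha-\beta e(k)}$ from every mode with $e(k)<0$. There are $\bar{\rho}L$ such modes for $\sigma=\frac12$. For $\sigma=0$ there are $\bar{\rho}L-n$, and in addition $2n$ zero modes. We apply the Euler--Maclaurin formula on each of the $n$ intervals where $e<0$. Since $|v_{\omega}|=1$, the sum of the negative energies is
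\begin{equation}
L(e_{0}-e_{1})+2n\,\frac{2\pi}{L}\,\mathsf{c}_{\sigma}+o(L^{-1})\;,\qquad\mathsf{c}_{1/2}=-\frac{1}{24}\;,\quad\mathsf{c}_{0}=\frac{1}{12}\;.
\end{equation}
In the remaining product we can linearize $e$ at the Fermi points. This is justified by dominated convergence, because $|e(k)|$ is bounded below by a constant times the distance from $k$ to the Fermi points. Each Fermi point contributes
\begin{equation}
\prod_{r\in\mathbb{N}-\sigma}(1+e^{i\alpha}q^{r})(1+e^{-i\alpha}q^{r})\;,\qquad\mathbb{N}=\{1,2,\ldots\}\;,
\end{equation}
times $1+e^{i\alpha}$ if $\sigma=0$. Using Jacobi's triple product identity, together with (\ref{eq:tune}) and (\ref{eq:red}), we obtain
\begin{equation}\label{eq:twisted}
\lim_{L\to\infty}\Tr_{\sigma}e^{i\alpha(\mathcal{Q}-\bar{\rho}L)}\iota^{N'}e^{-\beta(\cH-e_{0}L)}=\Big(\frac{1}{\eta}\sum_{m\in\mathbb{Z}+\frac12-\sigma}q^{m^{2}/2}e^{i\alpha m}\Big)^{2n}
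\end{equation}
for $\alpha\in(-\pi,\pi)$ and $\iota=\pm1$.

\paragraph{Projection on the parity sectors.} Comparing $\iota=1$ with $\iota=-1$ at $\alpha=0$, we see that the total weight of the states with odd $N'$ tends to zero. For $\iota=1$, the left-hand side of (\ref{eq:twisted}) is a Fourier series in $\alpha$ with nonnegative coefficients, and it is bounded by its value at $\alpha=0$. By dominated convergence, each coefficient converges to the corresponding coefficient of the right-hand side. Their sums converge as well, so the coefficients converge in $\ell^{1}$. Therefore (\ref{eq:twisted}) also holds at $\alpha=\pi$.

Since $(-1)^{F}=e^{i\pi(\mathcal{Q}-\bar{\rho}L)}(-1)^{N'}$, the traces without and with $(-1)^{F}$ converge to $(\theta_{3}/\eta)^{2n}$ and $(\theta_{4}/\eta)^{2n}$ for $\sigma=\frac12$. For $\sigma=0$ they converge to $(\theta_{2}/\eta)^{2n}$ and $0$. Inserting these limits in (\ref{eq:JW}) proves (\ref{eq:mainZ}).

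\paragraph{Conclusion: convergence of the levels.} Consider the counting measures of the numbers $\frac{L}{2\pi}(E_{i}(L)-e_{0}L)$. By (\ref{eq:mainZ}) at $t=1$, their supports are bounded below uniformly in $L$. Their Laplace transforms converge for all $t>0$. By the continuity theorem for Laplace transforms, the measures converge vaguely to the counting measure of the numbers $\Delta_{i}-n/12$. This is (\ref{eq:mainE}), and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
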